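\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Intermediate Diophantine exponents of the first type \\ and \\ the transference principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
O.~German split the transference inequalities of Dyson and Apfelbeck into chains for intermediate exponents of the second type, and asked whether exponents of the first type can be used in a similar way. We show that they sharpen every link of both chains. For all dimensions and all $p$ we find the joint spectrum of the uniform exponents $\alpha_p$, $\ga_p$, $\ga_{p+1}$, which gives the optimal form of the uniform link.
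\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $d=m+n\geq3$. We write $|\cdot|$ for the sup-norm, $\{x\}$ for the fractional part of $x$, and $x_+=\max(x,0)$. German \cite{german} measures the approximation of the subspace $\Theta\vec x=\vec y$ by $p$-dimensional rational subspaces in two ways.

\begin{definition}
Let $1\leq p\leq d$. Consider the real $\gamma$ for which the system
\[ |\vec x|\leq t,\qquad|\Theta\vec x-\vec y|\leq t^{-\gamma} \]
has $p$ linearly independent solutions in $\Z^m\oplus\Z^n$ for all large $t$ (resp.\ for an unbounded set of $t>0$). Their supremum $\alpha_p$ (resp.\ $\beta_p$) is the $p$-th \emph{uniform} (resp.\ \emph{regular}) \emph{exponent of the first type}.
\end{definition}

\begin{definition}
Let $1\leq p\leq d-1$, and let $\pmb\ell_i=(\vec e_i,\Theta\vec e_i)$, where $\vec e_1,\ldots,\vec e_m$ is the standard basis of $\R^m$. The \emph{exponents of the second type} $\ga_p$ and $\gb_p$ are defined in the same manner by asking for a nonzero $\vec Z\in\wedge^p(\Z^d)$ with
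\[ \max_{i_1<\ldots<i_k}|\pmb\ell_{i_1}\wedge\ldots\wedge\pmb\ell_{i_k}\wedge\vec Z|\leq t^{1-(k-(m-p)_+)(1+\gamma)},\qquad k=0,\ldots,m. \]
\end{definition}

An asterisk marks the exponents of the transposed matrix. By \cite{german}, $\ga_1=\alpha_1$, $\gb_1=\beta_1$, $\ga_{d-1}=\alpha_1^\ast$ and $\gb_{d-1}=\beta_1^\ast$.

The main theorems of \cite{german} bound $\ga_{p+1}$ in terms of $\ga_p$ and $\gb_{p+1}$ in terms of $\gb_p$, and strengthen these bounds for $p=1$. Its introduction asks whether such splitting results exist for exponents of the first type.

A chain passing through $\beta_2,\ldots,\beta_{d-1}$ alone is impossible in general. Indeed, for $m=n$ the matrix $\operatorname{diag}(\theta,\sqrt2,\ldots,\sqrt2)$ has $\alpha_p=\beta_p=1$ for $1<p<d$, however large $\beta_1$ is. We show instead that $\alpha_p$ enters the $p$-th link of each chain. The strengthened inequalities of \cite{german} turn out to be the case $p=1$, where the two types coincide.

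Section \ref{sec:known} recalls earlier work and Section \ref{sec:results} states our results. Section \ref{sec:templates} translates them into parametric geometry of numbers. The inequalities are proved in Section \ref{sec:inequalities}. Sections \ref{sec:tools}--\ref{sec:many} treat their optimality.

\section{Known transference inequalities} \label{sec:known}

The formulas are shortest in the variables
\begin{equation} \label{eq:variables}
a_p=\frac1{1+\alpha_p}\,,\qquad
\sigma_p=(p-m)_++\frac1{1+\ga_p}\,,\qquad
\rho_p=(p-m)_++\frac1{1+\gb_p}\,.
\end{equation}
We also put $\sigma_d=n$. Note that $\sigma_1=a_1$ and
\begin{equation} \label{eq:last}
n-\sigma_{d-1}=\frac{\alpha_1^\ast}{1+\alpha_1^\ast}\,,\qquad n-\rho_{d-1}=\frac{\beta_1^\ast}{1+\beta_1^\ast}\,.
\end{equation}

\subsection{The two chains}

\begin{classic}[{\cite[Theorem 1]{german}}] \label{t:german}
For $1\leq p\leq d-2$,
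\[ \frac{n-\sigma_{p+1}}{d-p-1}\geq\frac{n-\sigma_p}{d-p}\,,\qquad
   \frac{n-\rho_{p+1}}{d-p-1}\geq\frac{n-\rho_p}{d-p}\,. \]
\end{classic}

The ends of these chains give the inequalities of Apfelbeck and Dyson. For $\min(m,n)=1$ the regular chain is due to Schmidt \cite{schmidt_67} and Laurent \cite{laurent}, and Roy \cite{roy_spectrum} proved that it describes the spectrum of $(\gb_1,\ldots,\gb_{d-1})$.

\subsection{The first link}

Theorems 2 and 3 of \cite{german} improve the links with $p=1$. They split the following inequalities from \cite{german_transference}:
\begin{equation} \label{eq:known_uniform}
\alpha_1^\ast\geq\frac{n-\alpha_1^{-1}}{m-1}\ \ \text{ if }\alpha_1\geq1,\qquad
\alpha_1^\ast\geq\frac{n-1}{m-\alpha_1}\ \ \text{ if }\alpha_1\leq1,
\end{equation}
and, for finite $\alpha_1$,
\begin{equation} \label{eq:known_regular}
\beta_1^\ast\geq\frac{n-1+\xi}{m-1-\xi}\,,\quad
\beta_1^\ast\geq\frac{n-1-\eta}{m-1+\eta}\,,\quad\text{where}\quad
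\xi=\frac{1-\alpha_1^{-1}}{1+\beta_1^{-1}}\,,\quad\eta=\frac{1-\alpha_1}{1+\beta_1}\,.
\end{equation}
For $\min(m,n)=1$ the refinement \eqref{eq:known_regular} goes back to Bugeaud and Laurent \cite{bugeaud_laurent}. In that case its optimality was studied by Schleischitz \cite{schleischitz}, and \eqref{eq:known_uniform} was shown to be optimal by Marnat \cite{marnat} and by Schmidt and Summerer \cite{ss_jarnik}. Relations among exponents of the first type, again for $\min(m,n)=1$, are studied in \cite{ss_09,ss_13,schmidt_20}.

\section{Main results} \label{sec:results}

\subsection{All links strengthened}

For $S\in\R$ and $0\leq y\leq1$ let $\kappa(S,y)$ be the largest $\mu$ such that
\[ \mu(1-y)\leq\{S\}\qquad\text{and}\qquad\mu y\leq1-\{S\}. \]
Then $0\leq\kappa(S,y)\leq1$. Put $\kappa_p=\kappa(\sigma_p,a_p)$.

\begin{theorem} \label{t:uniform}
Let $1\leq p\leq d-2$. Let $z$ be $a_{p+1}$ or any of the numbers $(\sigma_j-\sigma_{p+1})/(j-p-1)$ with $p+2\leq j\leq d$. Then
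\begin{equation} \label{eq:link}
\sigma_{p+1}\leq\sigma_p+z-\kappa_p(z-a_p)_+.
\end{equation}
For $j=d$ this is equivalent to
\begin{equation} \label{eq:main}
\frac{n-\sigma_{p+1}}{d-p-1}\geq\frac{n-\sigma_p}{d-p}+\frac{\kappa_p}{d-p-\kappa_p}\left(\frac{n-\sigma_p}{d-p}-a_p\right)_+.
\end{equation}
\end{theorem}

The last term of \eqref{eq:main} is the gain over Theorem \ref{t:german}. It is positive whenever $\sigma_p\notin\Z$ and $\sigma_p+(d-p)a_p<n$.

\begin{theorem} \label{t:regular}
Let $1\leq p\leq d-2$ and $l=\lfloor\rho_p\rfloor$. If $\sigma_p>l$, then
\begin{equation} \label{eq:regular_1}
\rho_{p+1}\leq\rho_p+1-(1-a_p)\frac{\rho_p-l}{\sigma_p-l}\,.
\end{equation}
If $l<\sigma_p<l+1$, then also
\begin{equation} \label{eq:regular_2}
\rho_{p+1}\leq\rho_p+a_p\frac{l+1-\rho_p}{l+1-\sigma_p}\,.
\end{equation}
\end{theorem}

For $p=1$, inequality \eqref{eq:main} is Theorem 3 of \cite{german}, and Theorem \ref{t:regular} is Theorem 2 of \cite{german} for finite $\alpha_1$.

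\subsection{Splitting with exponents of the first type}

Iteration eliminates the exponents $\ga_p$. Put
\[ A_k=\alpha_1^{-1}+\ldots+\alpha_k^{-1},\qquad B_k=\alpha_1+\ldots+\alpha_k,\qquad A_0=B_0=0. \]

\begin{corollary} \label{cor:uniform}
We have
\begin{align}
\alpha_1^\ast&\geq\frac{n-A_k}{m-k}\qquad\text{if }1\leq k\leq m-1\text{ and }A_k\leq1, \label{eq:A} \\
\alpha_1^\ast&\geq\frac{n-k}{m-B_k}\qquad\text{if }1\leq k\leq n-1\text{ and }B_k\leq1. \label{eq:B}
\end{align}
\end{corollary}

\begin{corollary} \label{cor:regular}
Let $\alpha_1<\infty$.

\textup{(a)} If $1\leq k\leq m-1$ and $A_k<1$, then
\[ 1+\gb_1^{-1}\geq(1-A_1)(1+\gb_2^{-1})\geq\ldots\geq(1-A_k)(1+\gb_{k+1}^{-1}), \]
and
\[ \beta_1^\ast\geq\frac{n-1+\xi_k}{m-k-\xi_k}\,,\qquad\text{where}\quad\xi_k=\frac{1-A_k}{1+\beta_1^{-1}}\,. \]

\textup{(b)} If $1\leq k\leq n-1$ and $B_k<1$, then
\[ \beta_1^\ast\geq\frac{n-k-\eta_k}{m-1+\eta_k}\,,\qquad\text{where}\quad\eta_k=\frac{1-B_k}{1+\beta_1}\,. \]
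If moreover $m=1$, then
\[ 1+\gb_1\leq(1-B_1)(1+\gb_2)\leq\ldots\leq(1-B_k)(1+\gb_{k+1}). \]
\end{corollary}

The case $k=1$ returns \eqref{eq:known_uniform} and \eqref{eq:known_regular}. For an example of the gain, take $m=4$, $n=2$ and $\alpha_1=\alpha_2=4$. Then \eqref{eq:known_uniform} gives $\alpha_1^\ast\geq7/12$, while \eqref{eq:A} gives $\alpha_1^\ast\geq3/4$, which is attained by Theorem \ref{t:A_sharp} below. For $\min(m,n)=1$, Corollary \ref{cor:uniform} is close to the relations studied by Schmidt and Summerer, and we claim no priority for that special case.

\subsection{Optimality}

All spectra below are taken over all real $n\times m$ matrices. The next theorem lists every relation between $\alpha_p$, $\ga_p$ and $\ga_{p+1}$. It leaves out only the degenerate value $\ga_p=\infty$.

\begin{theorem} \label{t:spectrum}
Let $1\leq p\leq d-2$, $N=d-p$ and $e=p+1-m$. Let $a,\sigma,\tau$ be real numbers with $\sigma>(p-m)_+$. A matrix with $(a_p,\sigma_p,\sigma_{p+1})=(a,\sigma,\tau)$ exists if and only if the following conditions hold.
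\begin{itemize}
\item[\textup{(i)}] $a\leq\sigma\leq pa$, \ $a\leq1$, \ $(N+1)a\leq n$, \ $\sigma+a\geq e$, \ $\tau\geq e$.
\item[\textup{(ii)}] The triple satisfies \eqref{eq:main}.
\item[\textup{(iii)}] Both $(S,y)=(\sigma,\sigma/p)$ and $(S,y)=(a,a)$ satisfy
\begin{equation} \label{eq:down}
S+y+\kappa^\ast(e+1-\tau-y)_+\leq\tau,
\end{equation}
where $\kappa^\ast=\kappa(\tau-e,\tau-e)$ if $\tau<e+1$, and $\kappa^\ast=0$ otherwise.
\end{itemize}
In particular, every pair $(\alpha_p,\ga_p)$ with $\ga_p<\infty$ that occurs at all occurs for a matrix with equality in \eqref{eq:main}.
\end{theorem}

For $d=3$ the upper bound (ii) and the lower bound (iii) for $\tau$ coincide, which is Jarn\'{\i}k's identity.

\begin{theorem} \label{t:regular_sharp}
Let $p$, $N$, $e$ be as above. Suppose that
\[ \sigma\notin\Z,\qquad0<a\leq\sigma\leq pa,\qquad\sigma+a>e,\qquad\sigma+Na<n, \]
and that $a<\sigma$ if $p\geq2$. For every $\rho>\lfloor\sigma\rfloor$ close enough to $\lfloor\sigma\rfloor$ there is a matrix with $(a_p,\sigma_p,\rho_p)=(a,\sigma,\rho)$ whose $\rho_{p+1}$ equals the least of the three upper bounds given by Theorems \ref{t:german} and \ref{t:regular}.
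\end{theorem}

When $m$ and $n$ are large compared with $k$, we can describe all uniform exponents of order at most $k$ together, in the region $\alpha_k>1$, $\ga_k>0$.

\begin{theorem} \label{t:many}
Let $1\leq k\leq\min(n,m/2)$. Consider real numbers $0\leq a_1\leq\ldots\leq a_k<1/2$ and $\sigma_1,\ldots,\sigma_k$ with $\sigma_1=a_1$ and $\sigma_k<1$. Put $\sigma_d=n$ and
\[ z_j=\min(a_j,\sigma_{j+1}-\sigma_j)\ \ \text{ for }j<k,\qquad z_k=\min\Big(a_k,\frac{n-\sigma_k}{d-k}\Big). \]
These numbers are the values \eqref{eq:variables} of some matrix if and only if \eqref{eq:link} holds with $z=z_{p+1}$ for $1\leq p<k$, and
\begin{equation} \label{eq:static}
(j-p+1)a_p\leq\sigma_j\qquad\text{for }1\leq p\leq k,\ \ j\in\{p,\ldots,k\}\cup\{d\}.
\end{equation}
\end{theorem}

\begin{theorem} \label{t:A_sharp}
Let $1\leq k\leq m-1$ and $r=\min(n,m-k)$. Let $\gamma_1\geq\ldots\geq\gamma_k>0$ be real numbers and $\Gamma=\sum\gamma_p^{-1}$. Suppose that $\Gamma<1$, $\Gamma+(m-k)\gamma_k^{-1}\leq n$, and
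\begin{equation} \label{eq:separation}
\gamma_p-\gamma_{p+r}\geq\lceil p/r\rceil\qquad\text{for }1\leq p\leq k-r.
\end{equation}
Then some matrix has $\alpha_p=\gamma_p$ for all $p\leq k$ and gives equality in \eqref{eq:A}.
\end{theorem}

The second condition on $\Gamma$ says that \eqref{eq:A} is at least as strong for $k$ as for $k-1$, so it is necessary. Condition \eqref{eq:separation} is empty for $k\leq\min(n,m/2)$.

One might hope that Theorem \ref{t:many} holds for all $k<m$ and that \eqref{eq:separation} can be dropped. Both statements are false.

\begin{proposition} \label{prop:counter}
Let $n=1$, $m\geq4$, $\infty>\alpha_1>\alpha_2=\alpha_3$ and $A_3<1$. Then $\sigma_3<A_3(1-a_3)$, and \eqref{eq:A} is strict for $k=3$.
\end{proposition}

For instance, for $m=4$, $n=1$ the numbers $(a_1,a_2,a_3)=(\frac17,\frac16,\frac16)$, $\sigma_2=\frac{11}{36}$, $\sigma_3=\frac{17}{36}$ satisfy the inequalities of Theorem \ref{t:many} but belong to no matrix. We do not determine the joint spectrum of all uniform exponents of both types. Nor do we claim that Theorem \ref{t:regular} is optimal outside the range of Theorem \ref{t:regular_sharp}. A complete regular analogue of Theorem \ref{t:spectrum} would contain the spectrum of $(\ga_p,\gb_p)$, which is complicated already for $d=5$, see \cite{rivard_roy}.

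\section{Diophantine exponents in terms of templates} \label{sec:templates}

For $q\geq0$ let $L_p(q)$ be the least $L$ for which the system
\[ |\vec x|\leq\exp L,\qquad|\Theta\vec x-\vec y|\leq\exp(L-q) \]
has $p$ linearly independent integer solutions. In the notation of \cite{german}, $L_p(ds/n)=s(1+\psi_p(s))$.

\begin{definition}
A \emph{template} is a continuous piecewise linear map $\vec P=(P_1,\ldots,P_d)$, defined for all large $q$, with the following properties, where $S_j=P_1+\ldots+P_j$:
\begin{itemize}
\item $P_1\leq\ldots\leq P_d$ and $S_d(q)=nq$;
\item all slopes of the $P_j$ lie in $[0,1]$;
\item on any interval where $P_j<P_{j+1}$, the function $S_j$ is convex and has integer slopes.
\end{itemize}
\end{definition}

The next theorem is due to Das, Fishman, Simmons and Urba\'nski. It extends the work of Schmidt and Summerer \cite{ss_09,ss_13} and Roy \cite{roy_annals}.

\begin{classic}[{\cite[Theorem 4.2]{dfsu}}] \label{t:dfsu}
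For every $\Theta$ there is a template with $P_j=L_j+O(1)$ for all $j$. For every template there is a matrix $\Theta$ with this property.
\end{classic}

To pass from the normalization of \cite{dfsu} to ours, interchange $m$ and $n$, put $q=t(1/m+1/n)$ and $P_j=f_j+t/m$, and translate by constants.

By Propositions 5 and 6 of \cite{german}, a matrix and its template satisfy
\[ a_p=\limsup_{q\to\infty}\frac{P_p(q)}q\,,\qquad
   \sigma_p=\limsup_{q\to\infty}\frac{S_p(q)}q\,,\qquad
   \rho_p=\liminf_{q\to\infty}\frac{S_p(q)}q\,. \]
So from now on we work only with templates. Every limit point $(x_1,\ldots,x_d)$ of $\vec P(q)/q$ satisfies $0\leq x_1\leq\ldots\leq x_d\leq1$ and $\sum x_j=n$. Let $K_p$ be the set of limit points of $(S_p(q),P_{p+1}(q))/q$.

\section{Proof of Theorems \ref{t:uniform}, \ref{t:regular} and their corollaries} \label{sec:inequalities}

Call $q$ a \emph{contact} if $P_p(q)=P_{p+1}(q)$. There are arbitrarily large contacts unless $\rho_p=\sigma_p\in\Z$. Indeed, beyond the last contact $S_p$ is convex with bounded integer slopes, so it is eventually linear.

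We compare a given $q$ with the nearest contact on a suitable side. For $p=1$ this is the idea of \cite[Lemma 1]{german}.

\begin{lemma} \label{l:sides}
Suppose that there are arbitrarily large contacts. Let $l\geq0$ be an integer, $\mu\geq0$, $c\geq\sigma_p+\mu a_p$, and $\Phi(q)=S_p(q)+\mu P_{p+1}(q)-cq$. Then $\Phi(q)\leq o(q)$ along the contacts. The same is true
\begin{itemize}
\item[\textup{(a)}] along the points where the left slope of $S_p$ is at most $l$, if $l+\mu\leq c$;
\item[\textup{(b)}] along the points where it is at least $l+1$, if $c\leq l+1$ and $\sigma_p<l+1$.
\end{itemize}
\end{lemma}

\begin{proof}
At a contact $\Phi=S_p+\mu P_p-cq\leq o(q)$. Now let $q$ lie strictly between consecutive contacts $q'<q''$. Then $S_p$ is convex on $[q',q'']$.

In case (a), $\Phi'\leq l+\mu-c\leq0$ on $(q',q)$. Hence $\Phi(q)\leq\Phi(q')\leq o(q)$.

In case (b), $\Phi'\geq l+1-c\geq0$ on $(q,q'')$. Hence $\Phi(q)\leq\Phi(q'')\leq o(q'')$. Moreover,
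\[ (l+1)(q''-q)\leq S_p(q'')-S_p(q)\leq(\sigma_p+o(1))q'', \]
so $q''=O(q)$.
\end{proof}

\begin{lemma} \label{l:barrier}
Let $l\geq0$ be an integer, $\mu\geq0$ and $l+\mu\leq c\leq l+1$. If $\sigma_p+\mu a_p\leq c$, then $S+\mu y\leq c$ for all $(S,y)\in K_p$.
\end{lemma}

\begin{proof}
This is trivial if $\mu=0$ or $\sigma_p\leq l$. Otherwise $a_p\geq\sigma_p/p>0$, so $l<\sigma_p<l+1$ and there are arbitrarily large contacts. Away from the contacts the slopes of $S_p$ are integers, so Lemma \ref{l:sides} covers all $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
By the definition of $\kappa_p$, Lemma \ref{l:barrier} applies to $l=\lfloor\sigma_p\rfloor$, $\mu=\kappa_p$, $c=\sigma_p+\kappa_pa_p$. Together with $S\leq\sigma_p$ it gives
\[ S+y\leq\sigma_p+y-\kappa_p(y-a_p)_+\qquad\text{on }K_p. \]
The right-hand side is non-decreasing in $y$. Take a limit point with $x_1+\ldots+x_{p+1}=\sigma_{p+1}$. Then $x_{p+1}\leq a_{p+1}$ and $\sigma_{p+1}+(j-p-1)x_{p+1}\leq\sigma_j$. Thus $x_{p+1}\leq z$, and \eqref{eq:link} follows.

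For $j=d$ we have $\sigma_{p+1}=n-(d-p-1)z$, and \eqref{eq:link} becomes
\[ z\geq\max\left(\frac{n-\sigma_p}{d-p}\,,\ \frac{n-\sigma_p-\kappa_pa_p}{d-p-\kappa_p}\right). \]
This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:regular}]
Since $\sigma_p>l$, there are arbitrarily large contacts and $a_p>0$. If $\rho_p=\sigma_p$, both claims read $\rho_{p+1}\leq\sigma_p+a_p$, which is seen at the contacts.

Otherwise fix $v$ with $\rho_p<v<\min(\sigma_p,l+1)$. There are arbitrarily large $q$ at which $S_p(q)=vq$ and the left slope of $S_p$ is less than $v$. Each of them is a contact or has left slope at most $l$. If $a_p<1$, Lemma \ref{l:sides}(a) with $\mu=(\sigma_p-l)/(1-a_p)$ and $c=l+\mu$ gives at these points
\[ \frac{P_{p+1}(q)}q\leq1-(1-a_p)\frac{v-l}{\sigma_p-l}+o(1). \]
For $a_p=1$ this bound is trivial. Adding $v$ and letting $v\to\rho_p$ we obtain \eqref{eq:regular_1}.

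For \eqref{eq:regular_2} use the points where $S_p(q)=vq$ and the left slope exceeds $v$. Lemma \ref{l:sides}(b) with $\mu=(l+1-\sigma_p)/a_p$ and $c=l+1$ gives $P_{p+1}(q)/q\leq(l+1-v)/\mu+o(1)$ there, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Put $(\mu_p,c_p)=(A_p,A_p)$ in the first case and $(\mu_p,c_p)=(B_p,p)$ in the second. We claim that every limit point satisfies
\[ x_1+\ldots+x_p+\mu_px_{p+1}\leq c_p,\qquad0\leq p\leq k. \]
This is trivial for $p=0$. If it holds for $p-1$, then
\begin{equation} \label{eq:induction}
\sigma_p\leq c_{p-1}+(1-\mu_{p-1})a_p=c_p-\mu_pa_p.
\end{equation}
Lemma \ref{l:barrier}, with $l=0$ or $l=p-1$ respectively, now gives the claim for $p$.

Let $z=(n-\sigma_{k+1})/(d-k-1)$. As in the proof of Theorem \ref{t:uniform}, the claim implies $\sigma_{k+1}\leq c_k+(1-\mu_k)z$. By \eqref{eq:last} and Theorem \ref{t:german},
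\begin{equation} \label{eq:finish}
\frac{\alpha_1^\ast}{1+\alpha_1^\ast}\geq z\geq\frac{n-c_k}{d-k-\mu_k}\,.
\end{equation}
This is \eqref{eq:A} or \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
(a) For $p\leq k$ we have $\sigma_p\geq a_1>0$, and \eqref{eq:induction} gives $1-\sigma_p\geq(1-A_{p-1})(1-a_p)>0$. So \eqref{eq:regular_2} applies with $l=0$:
\[ 1-\rho_{p+1}\geq(1-\rho_p)\Big(1-\frac{a_p}{1-\sigma_p}\Big)\geq(1-\rho_p)\frac{1-A_p}{1-A_{p-1}}\,. \]
This is the stated chain, and it yields $\rho_{k+1}\leq1-\xi_k$.

(b) We claim that for $p\leq k$
\[ (\rho_{p+1}-p)_+\leq\frac{1-B_p}{1-B_{p-1}}\,(\rho_p-p+1)_+. \]
If $\rho_p\leq p-1$, this follows from $\rho_{p+1}\leq\rho_p+1$. Otherwise it follows from \eqref{eq:regular_1} with $l=p-1$, because \eqref{eq:induction} gives $\sigma_p<p$ and $\sigma_p-p+1\leq(1-B_{p-1})a_p$. For $m=1$ this is the stated chain. For every $m$ it yields $\rho_{k+1}\leq k+\eta_k$.

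In both cases the bound for $\beta_1^\ast$ follows from \eqref{eq:last} and the inequality $n-\rho_{d-1}\geq(n-\rho_{k+1})/(d-k-1)$ of Theorem \ref{t:german}.
\end{proof}

\section{Construction of templates} \label{sec:tools}

We build templates as convex minorants, a device also used in \cite{dfsu}. Let $\cJ\subseteq\{0,\ldots,d\}$ contain $0$ and $d$. Let $F_j$, $j\in\cJ$, be continuous piecewise linear functions with integer slopes, with $F_0=0$ and $F_d(q)=nq$. For each $q$ let $j\mapsto S_j(q)$ be the largest convex function on $[0,d]$ such that $S_j(q)\leq F_j(q)$ for $j\in\cJ$. Put $P_j=S_j-S_{j-1}$.

Call $j$ a \emph{vertex} at $q$ if $j\in\{0,d\}$ or $P_j(q)<P_{j+1}(q)$. A vertex belongs to $\cJ$ and satisfies $S_j=F_j$. If $(j,F_j)$ lies on or above a chord joining two such points on either side of it, then $j$ is not a vertex.

\begin{lemma} \label{l:hull}
Suppose that $0\leq F_j'-F_i'\leq j-i$ for any vertices $i<j$, wherever the derivatives exist. Suppose also that the slope of $F_j$ never drops at a point where $j$ is a vertex. Then $\vec P$ is a template, and
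\begin{equation} \label{eq:hull}
P_p\leq\max_{i\in\cJ,\ i<p}\frac{F_p-F_i}{p-i}\qquad\text{for }p\in\cJ\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Each $S_j$ is the minimum of finitely many convex combinations of the $F_i$, so it is continuous and piecewise linear. If $i<p\leq j$, where $i$ and $j$ are consecutive vertices, then
\[ P_p=\frac{F_j-F_i}{j-i}=\frac{S_p-F_i}{p-i}\,. \]
This gives the bounds on the slopes and \eqref{eq:hull}. On an interval where $P_j<P_{j+1}$, the function $S_j=F_j$ is convex with integer slopes.
\end{proof}

The next lemma will verify these hypotheses for auxiliary indices.

\begin{lemma} \label{l:tent}
Fix integers $j\geq2$ and $0\leq l\leq j-1$, and positive numbers $w,h$, with $h>w$ if $l=0$. Let $b_1,\ldots,b_4$ remain bounded as $Q\to\infty$, and put
\[ S(q)=lq+b_1+(q-Qw-b_2)_+,\qquad X(q)=b_3+(q-Qh-b_4)_+. \]
If $Q$ is large, then near every point where $S<jX$ the function $S-X$ is convex with slopes in $[0,j-1]$.
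\end{lemma}

\begin{proof}
The slope of $S-X$ can drop only at $q^\ast=Qh+b_4$. We have $X(q^\ast)=b_3$ and $S(q^\ast)\to\infty$, so $S>jX$ there. To the right of $q^\ast$ the slope is $l-1$ or $l$, and only the latter occurs if $l=0$. To the left it is $l$ or $l+1$. It exceeds $j-1$ only if $l=j-1\geq1$ and $q\geq Qw+b_2$, and then again $S>jb_3=jX$.
\end{proof}

\section{Proof of Theorem \ref{t:spectrum}} \label{sec:spectrum}

Note that $n-e=N-1$. The set $K_p$ lies in the polygon
\[ \Delta=\big\{(S,y)\ \big|\ 0\leq S\leq py,\ \ S+y\geq e,\ \ S+Ny\leq n\big\}. \]
On $\Delta$ we have $y\leq1$, with strict inequality if $S+y>e$.

\subsection{Necessity}

Condition (ii) is Theorem \ref{t:uniform}. All parts of (i) except $\sigma+a\geq e$ follow from $0\leq x_1\leq\ldots\leq x_d\leq1$ and $\sum x_j=n$. If $\sigma<e$, then $e-1<\sigma<e$, so there are arbitrarily large contacts. They give $e\leq\sigma+a$.

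The left-hand side of \eqref{eq:down} is non-decreasing in $S$ and $y$. The set $K_p$ contains a point with $S=\sigma$, $y\geq\sigma/p$, and a point with $S\geq a$, $y\geq a$. So it suffices to prove \eqref{eq:down} on $K_p$. There $S+y\leq\tau$, which settles the case $\tau\geq e+1$.

Let $\tau<e+1$. The functions $P_j^\ast=q-P_{d+1-j}$ form a template with $m$ and $n$ interchanged, and
\[ S^\ast_{N-1}=S_{p+1}-eq,\qquad P^\ast_N=q-P_{p+1}. \]
Hence $a^\ast_{N-1}\leq\sigma^\ast_{N-1}=\tau-e$. Apply Lemma \ref{l:barrier} to this template at the index $N-1$, with $l=0$, $\mu=\kappa^\ast$ and $c=(1+\kappa^\ast)(\tau-e)$. It gives $S+y+\kappa^\ast(e+1-\tau-y)\leq\tau$ on $K_p$, and \eqref{eq:down} follows.

\subsection{Rails and arcs}

By a \emph{rail} we mean a segment in the strip $0\leq y\leq1$ of one of the following two kinds, where $l\in\Z$:
\begin{align*}
\text{kind I:}\quad&S=l+\mu(1-y),&&0\leq\mu<1,&&\text{and we put }l'=l; \\
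\text{kind II:}\quad&S=l+1-\mu y,&&0<\mu\leq1,&&\text{and we put }l'=l+1.
\end{align*}
A point with $0<y<1$ lies on exactly one rail. This rail has $l=\lfloor S\rfloor$, $l'=\lfloor S+y\rfloor$ and $\mu=\kappa(S,y)$. In particular, rails do not cross inside the strip. If a rail contains a point of $\Delta$ with $0<y<1$, then
\begin{equation} \label{eq:slopes}
0\leq l\leq p-1,\qquad e\leq l'\leq n-1.
\end{equation}
An \emph{arc} is a pair of points $M_0=(s_0,y_0)$, $M_1=(s_1,y_1)$ on such a rail with
\[ y_0\leq y_1,\qquad y_0\leq s_0,\qquad s_1+2y_1\geq e+1, \]
where $y_1<1$ for kind I and $y_0>0$ for kind II.

\begin{lemma} \label{l:arcs}
Let $\sigma\leq pa$. Take a nonempty finite set of arcs, each satisfying
\begin{equation} \label{eq:arc_bounds}
s_0\leq\sigma,\qquad y_0\leq a,\qquad s_1+y_1\leq\tau.
\end{equation}
There is a template with $\sigma_p\leq\sigma$, $a_p\leq a$, $\sigma_{p+1}\leq\tau$ and the following properties. For each of the arcs with $M_0\in\Delta$ we have $\sigma_p\geq s_0$ and $a_p\geq y_0$. For each of the arcs with $M_1\in\Delta$ we have $\sigma_{p+1}\geq s_1+y_1$.
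\end{lemma}

\begin{proof}
\emph{Step 1: a model for one arc.} For $i=0,1$ put
\begin{align*}
\text{kind I:}\quad&q_i=1/(1-y_i),&&I=[q_0-\mu,q_0]\ \subseteq\ J=[1-\mu,q_1]; \\
\text{kind II:}\quad&q_i=1/y_i,&&I=[\mu,q_0]\ \supseteq\ J=[q_1-1+\mu,q_1].
\end{align*}
Both intervals have positive left endpoints. With $|\cdot|$ denoting length, let
\[ \tilde S(q)=lq+|I\cap[0,q]|,\qquad\tilde U(q)=l'q+|J\cap[0,q]|,\qquad\tilde Y=\tilde U-\tilde S. \]
Then $\tilde Y$ has slopes $0$ and $1$, and $(\tilde S(q_i),\tilde Y(q_i))=q_iM_i$. By the definition of an arc,
\begin{equation} \label{eq:strict}
\tilde Y(q_0)\leq\min\big(q_0,\tilde S(q_0)\big),\qquad q_1-\tilde Y(q_1)\leq\min\big(q_1,\tilde U(q_1)-eq_1\big).
\end{equation}
Now move the right endpoint of the inner interval by $\eps>0$ to the right, and that of the outer interval by $2\eps$, keeping all the notation. In the inequality of \eqref{eq:strict} belonging to the inner endpoint, the left side is unchanged and the right side grows. In the other one, the left side grows by $\eps$ and the right side by at least $2\eps$, by \eqref{eq:slopes}. So both become strict.

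\emph{Step 2: the functions $S$ and $U$.} We define $S$ and $U$ in stages, starting from $S(0)=U(0)=0$, and put $Y=U-S$. Stage $i$ uses one of the arcs, a number $\eps_i$ and a scale $Q=Q_i$. Each arc is used infinitely often, $\eps_i\to0$, and $Q_i$ is chosen sufficiently large after all earlier choices.

In the first part of the stage, $S$ has slope $l+1$ on $QI$ and $l$ elsewhere, and $U$ has slope $l'+1$ on $QJ$ and $l'$ elsewhere. Put $u_i=Qq_0$ and $v_i=Qq_1$. Beyond $\max(u_i,v_i)$ we repeat the following moves, at distinct times, as long as one applies.
\begin{itemize}
\item If $U'=S'>0$, continue until $S\geq pY$, and then lower $S'$ by one.
\item If $U'=S'+1>e$, continue until $U-eq\geq(N-1)(q-Y)$, and then lower $U'$ by one.
\end{itemize}
Each move takes finite time, since the left side of the awaited inequality grows linearly and the right side is constant. The stage ends with $(S',U')=(0,0)$ if $e\leq0$, and with $(S',U')=(e-1,e)$ if $e\geq1$. By \eqref{eq:slopes}, the next stage starts with slopes at least as large as these. Throughout,
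\begin{equation} \label{eq:range}
0\leq S'\leq p,\qquad Y'\in\{0,1\},\qquad e\leq U'\leq n.
\end{equation}
In the first part of the stage, $S(q)$ and $U(q)$ differ from $Q\tilde S(q/Q)$ and $Q\tilde U(q/Q)$ by constants independent of $Q$. So we may assume that $(S,Y)/q$ equals $M_0+o(1)$ at $u_i$ and $M_1+o(1)$ at $v_i$.

\emph{Step 3: the template.} Put
\begin{align*}
X(q)&=\max\big(Y(u_{i-1}),\,Y(u_i)-u_i+q\big)&&\text{on }[u_{i-1},u_i], \\
Z(q)&=\min\big(Y(v_{i-1})-v_{i-1}+q,\,Y(v_i)\big)&&\text{on }[v_{i-1},v_i].
\end{align*}
These functions are continuous, $X\leq Y\leq Z$, $X(u_i)=Y(u_i)$ and $Z(v_i)=Y(v_i)$. We apply Lemma \ref{l:hull} to $F_0$, $F_d$ and
\[ F_{p-1}=S-X\ \ (\text{if }p\geq2),\quad F_p=S,\quad F_{p+1}=U,\quad F_{p+2}=U+Z\ \ (\text{if }N\geq3). \]

The slope of $S$ drops only at the points $u_i$ and at points where $S\geq pY$. In the second case $(p,S)$ is on or above the chord from the index $0$ to the index $p+1$. At $u_i$ it lies on the chord from $p-1$ to $p+1$ if $p\geq2$. If $p=1$, then $S(u_i)\geq Y(u_i)$ by the strict form of \eqref{eq:strict}. So $p$ is not a vertex at any of these points.

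Let $p\geq2$. The index $p-1$ can be a vertex only where $S<pX$. We claim that near such a point $S-X$ is convex with slopes in $[0,p-1]$. From $u_{i-1}$ to the start of stage $i$, the function $X$ is constant, $S'\leq p-1$, and $S'$ drops only where $S\geq pY\geq pX$. From the start of stage $i$ to $u_i$, the claim is Lemma \ref{l:tent} with $j=p$, $w=\min I$ and $h=q_0-\tilde Y(q_0)$. Its hypotheses follow from \eqref{eq:slopes} and the strict form of \eqref{eq:strict}. Finally, at $u_i$ the slopes of $S$ and $X$ both drop by one. Here we use $Y(u_i)>Y(u_{i-1})$, which holds because $Y'=1$ just after $u_{i-1}$.

The last two paragraphs remain valid after the substitution
\[ (S,\,Y,\,X,\,p,\,l,\,I,\,u_i)\ \longmapsto\ (U-eq,\ q-Y,\ q-Z,\ N-1,\ l'-e,\ J,\ v_i). \]
Hence the slopes of $F_{p+1}$ and $F_{p+2}$ do not drop where the corresponding index is a vertex, and $0\leq n-F_{p+2}'\leq N-2$ where $p+2$ is a vertex. Together with \eqref{eq:range} and $X',Z'\in\{0,1\}$, this verifies the hypotheses of Lemma \ref{l:hull}.

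\emph{Step 4: the exponents.} Within stage $i$, the slope of $S$ is at most $l\leq s_0$ outside $QI$, and $S/q$ is monotone on $QI$. Since $S(u_i)/u_i=s_0+o(1)$, we get $\limsup S/q\leq\sigma$. Likewise $\limsup U/q\leq\tau$. As $X$ is convex on $[u_{i-1},u_i]$, also $\limsup X/q\leq a$. The upper bounds now follow from $S_p\leq S$, $S_{p+1}\leq U$ and $P_p\leq\max(X,S/p)$, see \eqref{eq:hull}.

Suppose that $(S,Y)/q$ tends to a point of $\Delta$ along some sequence. Then $S+(j-p)Y\leq F_j+o(q)$ for all $j\in\cJ$ along this sequence. The left side is affine in $j$, so $S_p=S+o(q)$ and $S_{p+1}=U+o(q)$. At $q=u_i$ we also have $S_{p-1}\leq S-Y$, whence $P_p\geq Y+o(q)$. Applying this to the points $u_i$ and $v_i$ of a given arc proves the lower bounds.
\end{proof}

\subsection{Sufficiency}

Assume (i)--(iii). Then $a>0$. Also $\sigma/p\leq\tau-\sigma\leq(n-\sigma)/N$, by (iii) and (ii).

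We first interpret \eqref{eq:down} when $\tau<e+1$. Put $y^\ast=e+1-\tau$. The line $S+y+\kappa^\ast(y^\ast-y)=\tau$ passes through $(e,0)$ if $\tau-e\leq1/2$, and through $(e,1)$ otherwise. So it cuts out a rail $R^\ast$, which meets the line $S+2y=e+1$ at height $y^\ast$. For $y\leq y^\ast$, inequality \eqref{eq:down} says that $(S,y)$ is on or to the left of $R^\ast$. As $\tau$ grows, $y^\ast$ decreases and $R^\ast$ moves to the right. Hence (i) and (iii) persist when $\tau$ is increased, and the last assertion of the theorem follows from the first.

By Lemma \ref{l:arcs}, it remains to find arcs satisfying \eqref{eq:arc_bounds} that attain $\sigma$, $a$ and $\tau$.

\emph{Arcs attaining $\sigma$ and $a$.} Let $M_0$ be either of the points
\[ \big(\sigma,\ \max(\sigma/p,\,e-\sigma)\big),\qquad\big(\max(a,\,e-a),\ a\big). \]
By (i) and the inequalities just noted, $M_0\in\Delta$, $s_0\leq\sigma$ and $0<y_0\leq\min(a,s_0)$.

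If $s_0+y_0=e$, take the rail $S+y=e$ and $M_1=(e-1,1)$. Here $1\leq e\leq p$, so this rail lies in $\Delta$ for $y$ close to $1$.

Otherwise $y_0<1$, and $M_0$ is one of the two points in (iii). Let $M_1$ be the lowest point on its rail with $y_1\geq y_0$ and $s_1+2y_1\geq e+1$. It exists and has $y_1<1$, since $S+y>e$ on the rail above $M_0$. If $M_1=M_0$, then $s_1+y_1\leq\tau$ by (iii). If not, then $s_1+2y_1=e+1$, and $s_1+y_1>\tau$ would mean $y_0<y_1<y^\ast$. Then $M_1$ would be strictly to the right of $R^\ast$, while $M_0$ is not. This is impossible, as rails do not cross.

\emph{An arc attaining $\tau$.} Every template has $\sigma_{p+1}\geq e$, so we may assume $\tau>e$. Put
\[ y_1=\min\Big(\tau,\frac{n-\tau}{N-1}\Big)\in(0,1),\qquad s_1=\tau-y_1. \]

Suppose that $s_1=0$. Then $M_1\in\Delta$ and $e\leq0$. We claim that $2\tau\geq e+1$. Otherwise $e=0$, $\tau<1/2$ and $\kappa^\ast=\tau/(1-\tau)$, and \eqref{eq:down} at $(a,a)$ gives $(2-\kappa^\ast)a\leq0$, which is false. So $M_0=(0,0)$ and $M_1$ form a suitable arc.

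Suppose that $s_1>0$. Then $s_1+Ny_1=n$, so $s_1+2y_1\geq n-N+2=e+1$. With $\kappa=\kappa(\sigma,a)$, condition (ii) says that
\[ s_1\leq\sigma\qquad\text{and}\qquad s_1+\kappa y_1\leq\sigma+\kappa a. \]
In particular $y_1\geq(n-\sigma)/N\geq\sigma/p$, so $M_1\in\Delta$. Let $M_0$ be the highest point on the rail of $M_1$ with $y_0\leq\min(y_1,a,s_0)$. Then $y_0>0$, and we only need $s_0\leq\sigma$. This is clear if $y_0=y_1$ or $y_0=s_0$. If $y_0=a<y_1$, it holds because $M_1$, and hence $M_0$, is on or to the left of the rail through $(\sigma,a)$. \qed

\section{Proof of Theorem \ref{t:regular_sharp}} \label{sec:regular_sharp}

For $p=1$ the following construction is close to the standard templates of \cite{dfsu}. Put $l=\lfloor\sigma\rfloor$ and $w=l+1-\sigma$. The hypotheses give $a<1$ and $(e-1)_+\leq l\leq\min(p,n)-1$. Let
\[ \hat q=\frac{\sigma-l}{\rho-l}\,,\qquad Q=\frac{l+1-\rho}{w}\,\hat q. \]
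Then $\hat q=Qw+\sigma-l$, and $Q\to\infty$ as $\rho\to l$. On $[1,Q]$ put
\begin{gather*}
S=lq+\sigma-l+(q-\hat q)_+, \\
X=\max\big(a,\ q-(1-a)Q\big),\qquad Z=\min(q-1+a,\ aQ).
\end{gather*}
Extend these functions to $[1,\infty)$ by the rule $f(Qq)=Qf(q)$. They are continuous. Take $F_{p-1}=S-X$ (if $p\geq2$), $F_p=S$ and $F_{p+1}=S+Z$.

At the powers of $Q$ the slopes of $F_{p\pm1}$ do not change, and $p$ is not a vertex. Between these points $S$ is convex. The index $p-1\geq1$ can be a vertex only where $S<pX$, and Lemma \ref{l:tent} applies with $j=p$, $h=1-a$. The index $p+1$ can be a vertex only where $S-(e-1)q<N(q-Z)$, and Lemma \ref{l:tent} applies to $S-(e-1)q$ and $q-Z$ with $j=N$, $h=a$. When the inequality $h>w$ is required, it reads $a<\sigma$ in the first case and $\sigma+a>e$ in the second. So for large $Q$, Lemma \ref{l:hull} gives a template.

We have $\max(X,S/p)\leq aq\leq\min(Z,(nq-S)/N)$. Hence
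\[ S_p=S,\qquad P_{p+1}=\min\Big(Z,\frac{nq-S}N\Big), \]
and $P_p\leq aq$, with equality at the powers of $Q$. The ratio $S/q$ equals $\sigma$ at $1$ and $Q$, and $\rho$ at $\hat q$. Thus $(a_p,\sigma_p,\rho_p)=(a,\sigma,\rho)$.

On each of $[1,\hat q]$ and $[\hat q,Q]$, the ratio $S_{p+1}/q$ is the minimum of three monotone functions. So its least value is taken at an endpoint. At $\hat q$ the three functions equal the three bounds in question. At $1$ and $Q$ the ratio is $\sigma+a$. The bounds \eqref{eq:regular_1} and \eqref{eq:regular_2} differ from $\sigma+a$ by
\[ (\sigma-\rho)\frac{w-a}{1-w}\qquad\text{and}\qquad(\sigma-\rho)\frac{a-w}{w}\,, \]
and one of these is non-positive. So the minimum is taken at $\hat q$. \qed

\section{Proof of Theorems \ref{t:many}, \ref{t:A_sharp} and Proposition \ref{prop:counter}} \label{sec:many}

Let $1\leq k\leq m-1$ and $r=\min(n,m-k)$. For a tuple $\vec c$ with $0\leq c_1\leq\ldots\leq c_k$ put $C_p=c_1+\ldots+c_p$ and
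\[ a_p(\vec c)=\frac{c_p}{1+c_p}\,,\qquad\sigma_p(\vec c)=\frac{C_p}{1+c_p}\,,\qquad H=H(\vec c)=\frac{n-C_k}{m-k}\,. \]
Put $t_p=1$ for $p\leq r$ and $t_{p+r}=t_p-c_p$. Call $\vec c$ \emph{admissible} if
\[ c_k\leq H,\qquad c_p<t_p\ \text{ for }p\leq k,\qquad c_p/t_p\leq a_{p+r}(\vec c)\ \text{ for }p\leq k-r. \]

\begin{lemma} \label{l:sweep}
For any nonempty finite set of admissible tuples there is a template with $a_p=\max_{\vec c}a_p(\vec c)$ for $p\leq k$ and $\alpha_1^\ast\leq\min_{\vec c}H(\vec c)$. If $k\leq r$ and all the tuples have $C_{k-1}\leq1$, then also $\sigma_p=\max_{\vec c}\sigma_p(\vec c)$ for $p\leq k$.
\end{lemma}

\begin{proof}
We define functions $g_1,\ldots,g_k,h$ with slopes $0$ and $1$, vanishing at $0$, in stages. Each tuple is used in infinitely many stages, and the scale $Q$ of a stage is chosen large after all earlier choices. Within a stage, $g_p$ has slope $1$ exactly on $Q[t_p-c_p,t_p]$. The function $h$ is constant up to $q=Q$ and has slope $1$ from there on. The stage ends at the first $q>Q$ where
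\[ h\geq\max_pg_p\qquad\text{and}\qquad g_1+\ldots+g_k+(d-k)h\geq nq. \]
Since $c_k\leq H$, this happens at $q=Q(1+H)+O(1)$.

Arrange $g_1,\ldots,g_k$ and $r$ copies of $h$ in increasing order as $G_1\leq\ldots\leq G_{k+r}$. Put $F_j=G_1+\ldots+G_j$ for $j\leq k+r$. At most $r$ of these $k+r$ functions grow at any time, and $r\leq n\leq d-k-r$. So the first hypothesis of Lemma \ref{l:hull} holds.

Near a point where $j\leq k+r$ is a vertex, $F_j$ is the sum of a fixed set of $j$ functions, all smaller than the remaining ones. When some $g_p$ stops growing, $g_{p-r}$ or a copy of $h$ starts, and distinct stopping functions can be matched with distinct starting ones. The stopping function has size of order $Q$, and the starting one is $O(1)$. Hence the slope of $F_j$ does not drop. At the end of a stage, the indices $k+1,\ldots,k+r$ are on or above the chord from $k$ to $d$, and for a vertex $j\leq k$ the sum $F_j$ does not involve $h$. So Lemma \ref{l:hull} gives a template, and $P_p\leq G_p$ by \eqref{eq:hull}.

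To compute the exponents, divide arguments and values by $Q$ and neglect the errors $O(1/Q)$. Before the first function of a stage starts growing, the ratios $G_p/q$ and $F_p/q$ do not increase, so this period can be ignored.

For $q\geq1+c_p$ we have $G_p\leq c_p\leq a_p(\vec c)q$. For $q\leq1+c_p$ we have $h=(q-1)_+\leq a_p(\vec c)q$, and $g_i/q\leq c_i/t_i\leq a_p(\vec c)$ for $i\leq p-r$. Thus $G_p\leq a_p(\vec c)q$ throughout.

At $q=1+c_p$ the first $p$ increments of $j\mapsto F_j$ are $c_1,\ldots,c_p$. All later ones, including the average slope from $k+r$ to $d$, are at least $c_p$. So $P_p=c_p$ and $S_p=C_p$ there. At $q=1+H$ we have $P_d=H$, so $\alpha_1^\ast\leq H$ by \eqref{eq:last}.

Finally let $k\leq r$ and $C_{k-1}\leq1$. Then $F_p=\sum_{i\leq p}\min(c_i,h)$. This function vanishes for $q\leq1$, has slope at least $1\geq\sigma_p(\vec c)$ on $[1,1+c_p]$, and equals $C_p$ afterwards. Hence $S_p\leq F_p\leq\sigma_p(\vec c)q$.
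\end{proof}

\begin{proof}[Proof of Theorem \ref{t:many}]
Necessity follows from Theorem \ref{t:uniform} and from $x_p\leq\ldots\leq x_j$.

For sufficiency, call a tuple $\vec c$ \emph{good} if $a_p(\vec c)\leq a_p$ and $\sigma_p(\vec c)\leq\sigma_p$ for all $p\leq k$, and $\sigma_k(\vec c)+(d-k)a_k(\vec c)\leq n$. The last inequality means $c_k\leq H$. Since $k\leq r$, $a_k<1/2$ and $\sigma_k<1$, a good tuple is admissible and has $C_{k-1}<1$. By Lemma \ref{l:sweep}, it suffices to attain each $a_j$ and each $\sigma_j$ by a good tuple.

For $a_j$ take $c_p=0$ for $p<j$ and $c_p=a_j/(1-a_j)$ for $p\geq j$. This tuple is good by \eqref{eq:static}.

Next, $z_1=a_1$ by \eqref{eq:static}, and by \eqref{eq:link}
\begin{equation} \label{eq:convex}
z_1\leq\sigma_2-\sigma_1\leq z_2\leq\ldots\leq\sigma_k-\sigma_{k-1}\leq z_k\leq\frac{n-\sigma_k}{d-k}\,.
\end{equation}
By induction on $j$ we construct a good tuple with $\sigma_j(\vec c)=\sigma_j$ and $c_j=\ldots=c_k=z_j/(1-z_j)$. For $j=1$ it was found above. The tuple for $j-1$ has $C_{j-1}=\sigma_{j-1}/(1-z_{j-1})$. We claim that
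\begin{equation} \label{eq:scale}
0\leq\frac{\sigma_j-z_j}{1-z_j}\leq\frac{\sigma_{j-1}}{1-z_{j-1}}\,.
\end{equation}
The left inequality holds since $z_j\leq a_j\leq\sigma_j$. If $z_{j-1}=\sigma_j-\sigma_{j-1}$, the right one holds because $(\sigma_j-z)/(1-z)$ decreases in $z$. Otherwise $z_{j-1}=a_{j-1}$ and $\sigma_{j-1}+a_{j-1}<1$. Then $\kappa_{j-1}=\sigma_{j-1}/(1-a_{j-1})$, and the right inequality is \eqref{eq:link}.

Multiply $c_1,\ldots,c_{j-1}$ by a factor in $[0,1]$ so that their sum becomes the middle term of \eqref{eq:scale}. This does not increase $a_p(\vec c)$ or $\sigma_p(\vec c)$ for $p<j$. Put $c_j=\ldots=c_k=z_j/(1-z_j)$. For $p\geq j$ we get $a_p(\vec c)=z_j$ and $\sigma_p(\vec c)=\sigma_j+(p-j)z_j$. By \eqref{eq:convex} the new tuple is non-decreasing and good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A_sharp}]
Put $c_p=\gamma_p^{-1}$. Then $c_k\leq H$, and $c_p<t_p$ because $\Gamma<1$. Also $t_p\geq1-(\lceil p/r\rceil-1)c_p$. So for $p\leq k-r$, condition \eqref{eq:separation} gives
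\[ t_p/c_p\geq\gamma_p-\lceil p/r\rceil+1\geq1+\gamma_{p+r}. \]
Hence $\vec c$ is admissible. Lemma \ref{l:sweep} gives a matrix with $\alpha_p=\gamma_p$ and $\alpha_1^\ast\leq H$, and \eqref{eq:A} is the opposite inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Put $c_j=\alpha_j^{-1}$, so that $0<c_1<c_2=c_3$. By \eqref{eq:induction}, $\sigma_3\leq A_3/(1+c_3)<1$. Suppose that $\sigma_3=A_3/(1+c_3)$. Choose $q\to\infty$ with $S_3(q)/q\to\sigma_3$. Moving $q$ to the right while $S_3$ has slope $1$, we may assume that the right slope of $S_3$ at $q$ is less than $1$.

Put $u_4=q$. For $j=3,2,1$ let $u_j$ be the last point not exceeding $u_{j+1}$ at which $P_j=P_{j+1}$. These points tend to infinity, since $0<\sigma_j<1$. By descending induction, $S_j$ is constant on $[u_j,q]$. Indeed, its right slope at $u_{j+1}$ is less than $1$, and it is convex with integer slopes while $P_j<P_{j+1}$.

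Let $X_j=P_j(u_j)=P_{j+1}(u_j)$ and $w_j=u_j-X_j$. Slopes are at most $1$, so $w_1\leq w_2\leq w_3$. By the definition of $a_j$ we have $X_j\leq(c_j+o(1))w_j$. On the other hand,
\[ \frac{X_1+X_2+X_3}{w_3+X_3}=\frac{S_3(u_3)}{u_3}\geq\frac{S_3(q)}q\to\frac{c_1+c_2+c_3}{1+c_3}\,. \]
The function $(y_1+y_2+y_3)/(1+y_3)$ is strictly increasing in each variable when $y_1+y_2<1$. Therefore $X_j\sim c_jw_3$ and $w_j\sim w_3$ for $j=1,2,3$.

The interval $[u_1,u_3]$ has length $(c_2-c_1+o(1))w_3$, and $P_2$ grows on it by the same amount up to $o(w_3)$. As $n=1$, the function $P_3$ grows there only by $o(w_3)$. Hence $P_3(u_1)/u_1\to c_3/(1+c_1)>a_3$, a contradiction.

Thus $A'=\sigma_3/(1-a_3)<A_3$. Lemma \ref{l:barrier} with $l=0$ and $\mu=c=A'$, followed by the argument for \eqref{eq:finish}, gives $\alpha_1^\ast\geq(1-A')/(m-3)$. So \eqref{eq:A} is strict.
\end{proof}

\end{document}
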